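\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Class numbers of Hermitian forms of arbitrary rank}
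\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E39, 11E41; Secondary 11F72, 05E05}
\keywords{Class numbers, Hermitian forms, Hall polynomials, orbital integrals}

\begin{abstract}
Chan and Oh obtained class numbers of ternary quadratic forms by counting the lattices fixed by each isometry. We carry out such a count in every rank for positive definite Hermitian forms. The outcome is a closed formula for the class number in terms of special values of $L$-functions and Hall polynomials at negative prime powers. It applies to the unimodular lattices of rank $n$ over every imaginary quadratic field whose discriminant has no prime factor at most $2n+1$, and to those of all ranks over certain fixed CM fields, such as $\Q(\zeta_{39})$. Explicit formulae were previously available for $n\le 3$. The main step is the evaluation of the stable orbital integrals of all elements of finite order in a unitary group over an unramified $p$-adic ring, for every $p$ including $2$.
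\end{abstract}

\maketitle

\section{Introduction}

The mass of a genus of positive definite lattices is known in closed form in every rank, but formulae for its class number have been confined to small ranks. For ternary quadratic forms they come from type numbers of quaternion orders; see Pizer \cite{Pi} and, for recent work, Luo, Wang and Zhou \cite{LWZ}. Chan and Oh \cite{CO} found another route. They descend by Watson transformations to a lattice of squarefree discriminant, and at each step they count the fixed points of every isometry. For Hermitian forms over an imaginary quadratic field, the binary case is close to that of ternary quadratic forms and goes back to Hayashida \cite{Hay}. Hashimoto and Koseki \cite{HK} set up the trace formula for unimodular Hermitian lattices and evaluated it in ranks $2$ and $3$. Beyond this one has machine computations, made one rank at a time, either by the neighbor method \cite{Sch} or, for orthogonal and symplectic groups, by the methods of Ta\"ibi \cite{Ta} and Chenevier \cite{Ch}.

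The obstacle is local. If an isometry has order divisible by $p^k$, one must count self-dual lattices over the $p$-adic group ring of a cyclic group of order $p^k$. For $k\ge3$ this ring has infinitely many indecomposable lattices, so a case-by-case analysis cannot be continued indefinitely.

In this paper we remove this obstacle for Hermitian forms and obtain a class number formula in every rank. Let $K$ be a CM field with maximal real subfield $F$, and fix $n\ge1$. Call a prime number, and every place above it, {\em small} if it divides the order of a root of unity of degree at most $n$ over $K$. We assume:
\begin{enumerate}
\item[(A)] $\cO_K[\zeta]$ is integrally closed for every root of unity $\zeta$ of degree at most $n$ over $K$;
\item[(B)] at every small place $v$ of $F$ which does not split in $K$, the field $K_v$ is unramified over $\Q_p$.
\end{enumerate}
Both conditions hold if $K$ is imaginary quadratic and its discriminant $d_K$ has no prime factor at most $2n+1$. They hold for all $n$ if $K=\Q(\zeta_{39})$, because the places above $3$ and $13$ then split in $K/F$. Let $L$ be a totally positive definite integral Hermitian $\cO_K$-lattice of rank $n$ which is unimodular at the small places and at the places ramified in $K/F$. Elsewhere its Jordan decompositions are arbitrary. Our main result, Theorem \ref{main}, is a formula
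$$h(L)=\sum_{(P_1,P_2)}\fm(P_1P_2)\prod_v c_v(P_1,P_2)$$
for the number of classes in $\gen(L)$. The sum is over pairs of coprime polynomials of total degree $n$ whose roots are roots of unity, $\fm$ is a product of $L$-values, and every $c_v$ is written down explicitly. Over an imaginary quadratic field the formula has only $\exp(O(\sqrt n))$ terms, whereas $\log h(L)$ is at least of order $n^2\log n$. For unimodular lattices it also counts the principally polarized abelian varieties which are products of $n$ elliptic curves with complex multiplication by $\cO_K$; see \cite{Na} for this correspondence.

The local count rests on two results. In Section \ref{vertex} we study the lattices $M$ with $pM^\sharp\subseteq M\subseteq M^\sharp$, which play the role of the stable lattices of \cite{CO}. Theorem \ref{coproduct} shows that a signed count of these is determined by the corresponding count of self-dual lattices, through Hall polynomials at $-q$. In Section \ref{selfdual} we show that self-dual lattices with an isometry of order $p^k$ are in turn counted by such lattices $M$ with an isometry of order $p^{k-1}$. The two steps alternate and give Theorem \ref{local}, without any classification of the lattices. In Section \ref{class} the local factors are assembled with the help of the fundamental lemma of Laumon and Ng\^o \cite{LN}, and the case $n=4$ is written out.

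Several of the ideas have precedents. The substitution $q\mapsto-q$ is Ennola's, and it governs Hironaka's work on Hermitian local densities \cite{Hi}. Theorem \ref{coproduct} is a relative of the stability theorems for Deligne--Lusztig functions of Waldspurger \cite{Wa1} and Kazhdan--Varshavsky \cite{KV}, which restrict $p$, and of Leslie's fundamental lemma for Hermitian matrices \cite{Le}. Our proof of it is elementary and does not use these results. Its Gaussian integral is Weil's, applied in the manner of Jacquet \cite{Ja}. For $GL_n$, related lattice counts are due to Kivinen--Tsai \cite{KT} and Oblomkov \cite{Ob}. For regular elements of unitary groups see Xiao \cite{Xi} and Cai--Cui \cite{CC}.

We do not obtain the analogous formula for quadratic forms of arbitrary rank. Nor do we treat Hermitian forms when a small place ramifies in $K/F$, so the Gaussian and Eisenstein integers are excluded. In both situations the involution can act trivially on the residue field, and the proof of Theorem \ref{coproduct} does not apply.

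\section{Hall polynomials and local masses}\label{hall}

A finite module over a discrete valuation ring has a {\em type}, which is a partition. For a partition $\lambda$, let $|\lambda|$ be its size, $\ell(\lambda)$ its number of parts, and $n_j(\lambda)$ the number of parts equal to $j$. Put $\langle\lambda,\mu\rangle=\sum_{i,j}\min(\lambda_i,\mu_j)$. Let $g^\nu_{\lambda\mu}(z)$ be the Hall polynomial \cite[Chapter II]{Mac}. When the residue field has $z$ elements, it counts the submodules of type $\mu$ and cotype $\lambda$ in a module of type $\nu$. For $\ell(\lambda)\le m$ define
$$a(\lambda;z)=z^{\sum_i(2i-1)\lambda_i}\prod_{j\ge1}\prod_{i=1}^{n_j(\lambda)}(1-z^{-i}),\qquad
S_m(\lambda;z)=z^{m|\lambda|}\prod_{i=m-\ell(\lambda)+1}^m(1-z^{-i}),$$
and $G_m(\lambda;z)=S_m(\lambda;z)/a(\lambda;z)$. These count, respectively, the automorphisms of a module of type $\lambda$, the surjections onto it from a free module of rank $m$, and the submodules of that free module with quotient of type $\lambda$. For $z<-1$ their signs are $(-1)^{|\lambda|}$, $(-1)^{m|\lambda|}$ and $(-1)^{(m-1)|\lambda|}$.

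Fix an integer $z$ with $|z|>1$. Let $\cH$ be the graded commutative $\Q$-algebra with basis $u_\lambda$ and product $u_\lambda u_\mu=\sum_\nu g^\nu_{\lambda\mu}(z)u_\nu$, and let $\cH_{\le d}$ be its part of degree at most $d$. In the completion of $\cH$ put
$$Z=\sum_\mu u_\mu,\qquad B_\beta=\sum_\mu z^{\langle\mu,\beta\rangle}u_\mu .$$

\begin{lem}\label{hallspan}
\begin{enumerate}
\item[(a)] The homogeneous components of $Z$ generate $\cH$.
\item[(b)] The $B_\beta$ with $|\beta|\le d$ form a basis of $Z\cH_{\le d}$, and the matrix $(z^{\langle\mu,\beta\rangle})_{|\mu|,|\beta|\le d}$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
The identities below are polynomial in $z$, so it is enough to check them when $z$ is the size of a residue field. M\"obius inversion on submodules gives $Z^{-1}=\sum_r(-1)^rz^{r(r-1)/2}u_{(1^r)}$. The monomials in the $u_{(1^r)}$ are related to the $u_\lambda$ by a unitriangular matrix \cite[II (2.3)]{Mac}. This proves (a).

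The number of homomorphisms from a module of type $\mu$ to one of type $\beta$ is $z^{\langle\mu,\beta\rangle}$. Sorting them by their kernels gives $B_\beta=Z\sum_\kappa i_{\kappa\beta}(z)u_\kappa$, where $i_{\kappa\beta}$ counts injections. We have $i_{\kappa\beta}=0$ unless $\kappa\subseteq\beta$, and $i_{\beta\beta}(z)=a(\beta;z)\ne0$. This gives the first assertion of (b). The second follows by discarding the terms of degree greater than $d$.
\end{proof}

Let $E/E_0$ be an unramified quadratic extension of $p$-adic fields, let $\varpi$ be a prime element of $E_0$, and let $q$ be the size of its residue field. There are two Hermitian spaces of dimension $m\ge1$, distinguished by the parity of the order of the determinant. A Haar measure on $GL_m(E)$ and the invariant measure $|\det b|^{-m}db$ on Hermitian matrices induce Haar measures on both unitary groups, and these correspond under inner twisting. We scale them together so that the automorphism group of a unimodular lattice has volume $1$. On a general linear group we give a maximal compact subgroup volume $1$. The following facts are classical; see \cite{Jb, GY} for (a) and \cite{Wl} for (b).

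\begin{lem}\label{classical}
\begin{enumerate}
\item[(a)] Hermitian $\cO_E$-lattices are diagonalizable and are classified by their elementary divisors. If $M$ has Gram matrix $\varpi^c\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_m})$, then $\vol(\Aut M)^{-1}=|G_m(\lambda;-q)|$.
\item[(b)] A nondegenerate Hermitian space over $\mathbb F_{q^2}$ with a unipotent isometry is determined by the Jordan type $\lambda$ of the isometry. It has $|a(\lambda;-q)|$ automorphisms.
\end{enumerate}
\end{lem}

\section{Watson transformations and vertex lattices}\label{vertex}

In this section and the next, $p$ is any prime, $W_0$ is the ring of integers of an unramified extension of $\Q_p$ with residue field $\mathbb F_q$, and $W$ is its unramified quadratic extension. We put $z=-q$.

Extend the involution of $W$ to $W[[x-1]]$ by $\bar x=x^{-1}$. Choose $\theta\in W$ with $\theta-\bar\theta$ a unit, and put $\tau=\theta(x-1)+\bar\theta(x^{-1}-1)$. Then $\bar\tau=\tau$ and $W[[x-1]]=W[[\tau]]$. So on a Hermitian $W$-module, a topologically unipotent isometry $x$ is the same thing as a topologically nilpotent self-adjoint operator $\tau$. We work with $\tau$.

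Let $\phi_i\in W_0[\tau]$ be finitely many distinct monic polynomials, each of them Eisenstein or equal to $\tau$. Put $P=\prod\phi_i^{m_i}$ with $m_i\ge1$; in this section $n=\deg P$. Put $R=W[\tau]/(\prod\phi_i)$ and $E_i=W[1/p][\tau]/(\phi_i)$. A {\em $P$-space} is a nondegenerate Hermitian space $(V,h)$ over $W[1/p]$ with a semisimple self-adjoint operator $\tau$ of characteristic polynomial $P$. It is an orthogonal sum of spaces $V_i$, and $h|V_i$ is the trace of a Hermitian form $h_i$ of dimension $m_i$ over $E_i$. Its automorphism group $U=\prod U(V_i)$ carries the measure fixed in Section \ref{hall}. Put
$$\epsilon(V)=(-1)^{\ord\det h},\qquad w(V)=\prod_i\epsilon(V_i)^{m_i-1}.$$
The signs $\epsilon(V_i)$ classify the $P$-spaces.

A {\em $P$-lattice} is a full $R$-lattice $M$ in a $P$-space $V$. We write $M^\sharp$ for its dual with respect to $h$, $\Aut M$ for its stabilizer in $U$, and $w(M)=w(V)$.

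\begin{defn}
A $P$-lattice $M$ is a {\em vertex lattice} if $pM^\sharp\subseteq M\subseteq M^\sharp$. Its {\em type} is $(\lambda,\mu)$, where $\lambda$ and $\mu$ are the types of the $\mathbb F_{q^2}[[\tau]]$-modules $M^\sharp/M$ and $M/pM^\sharp$. Define
$$\rho_P(\lambda,\mu)=\sum_{[M]}\frac{w(M)}{\vol(\Aut M)},$$
where $[M]$ runs through the isomorphism classes of vertex lattices of type $(\lambda,\mu)$ in all $P$-spaces.
\end{defn}

Here $|\lambda|+|\mu|=n$, and $M$ is self-dual exactly when $\lambda=\emptyset$. The sum is finite by Lemma \ref{classical}(a), because $\bigoplus(M\cap V_i)$ has bounded index in $M$. We shall obtain linear relations among the numbers $\rho_P(\lambda,\mu)$ by computing one integral in two ways.

\subsection{A vanishing lemma}

Let $E/E_0$ be as in Section \ref{hall}, put $\omega(y)=(-q)^{-\ord y}$ for $y\in E_0^\times$, and let $N>m$. For a Schwartz function $f$ on $\Herm_N(E)$ define
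\begin{equation}\label{I}
I(f)=\sum_{X}(-1)^{(N-m)\ord\det X}\int_{U(X)\backslash X^N}f(\mathrm{Gram}(v))\,dv .
\end{equation}
Here $X$ runs through the two Hermitian spaces of dimension $m$, the measure $dv$ is self-dual, and we ignore the null set of tuples which do not span $X$. The integral converges absolutely. Indeed, an integral lattice with elementary divisors $\lambda$ has volume proportional to $q^{-|\lambda|}$, so the tuples with integral Gram matrix have measure at most a constant times $\sum_\lambda|G_m(\lambda;-q)|q^{-N|\lambda|}<\infty$. Fix a nontrivial additive character $\psi$ of $E_0$, and define $\hat f$ by $f(Y)=\int\hat f(H)\psi(\tr HY)\,dH$.

\begin{lem}\label{vanish}
If $\hat f$ is supported on matrices of rank greater than $N-m$, then $I(f)=0$.
\end{lem}
\begin{proof}
Let $b$ be the Gram matrix of $v_1,\dots,v_m$, and let $u$ be the $m\times(N-m)$ matrix which expresses the other vectors in terms of these. In these coordinates the measure in (\ref{I}) is a constant multiple of $|\det b|^{N-m}du\,db$, with the same constant for both spaces. So, up to a nonzero constant,
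$$I(f)=\iint f\begin{pmatrix}b&bu\\u^*b&u^*bu\end{pmatrix}\omega(\det b)^{N-m}\,du\,db .$$
Write $H=\left(\begin{smallmatrix}a&y\\y^*&c\end{smallmatrix}\right)$ with $c$ of size $N-m$. Every Hermitian matrix of rank greater than $N-m$ is congruent to one for which $c$ is invertible and $s=a-yc^{-1}y^*$ is nonzero. Since $I$ transforms by a character under $GL_N(E)$, a partition of unity allows us to assume that these two conditions hold on the support of $\hat f$. For the matrix $Y$ in the integral above,
$$\tr HY=\tr(sb)+\tr(c\,u_1^*b\,u_1),\qquad u_1=u+yc^{-1}.$$

Fix an invertible $b$. The integrand has compact support in $u$, so we may integrate over the matrices with entries in $\varpi^{-j}\cO_E$ for any large $j$. For $t\in E_0^\times$ and $j$ large, the integral of $\psi(t\xi\bar\xi)$ over $\xi\in\varpi^{-j}\cO_E$ is a fixed constant times $\omega(t)^{-1}$. Diagonalizing $b$ and $c$, we see that the integral of $\psi(\tr c\,u_1^*b\,u_1)$ is a constant times $\omega(\det b)^{m-N}\omega(\det c)^{-m}$. One value of $j$ serves for all $H$ in the support of $\hat f$. The powers of $\omega(\det b)$ cancel, and $I(f)$ is a constant times
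$$\int\left(\int\hat f(H)\,\omega(\det c)^{-m}\psi(\tr sb)\,dH\right)db .$$
The inner integral is the Fourier transform of a Schwartz function of $s$ which vanishes at $s=0$. Hence its integral over $b$ is zero.
\end{proof}

\subsection{Relations among vertex lattices}

Let $\mob(M,M')$ be the M\"obius function of the poset of $R$-submodules. It vanishes unless $M'/M$ is semisimple, and it depends only on $M'/M$. The next lemma comes from the transformation $M\mapsto M+(p^{-1}M\cap pM^\sharp)$, a variant of Watson's, which enlarges every integral lattice that is not a vertex lattice.

\begin{lem}\label{watson}
Let $M_1,M_2$ be finitely generated $R$-submodules which together span a $P$-space $V$. Consider the sum of $\mob(M,M')$ over all pairs of vertex lattices $M\subseteq M'$ in $V$ with $M_1\subseteq M'^\sharp$ and $M_2\subseteq M$. This sum is $1$ if
\begin{equation}\label{cond}
ph(M_1,M_1)\subseteq W,\qquad h(M_1,M_2)\subseteq W,\qquad h(M_2,M_2)\subseteq W,
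\end{equation}
and it is $0$ otherwise.
\end{lem}
\begin{proof}
If (\ref{cond}) fails, the sum is empty. Otherwise let $\mathcal Q$ be the poset of integral $R$-lattices $M$ with $pM_1+M_2\subseteq M$ and $M_1\subseteq M^\sharp$. It is finite and has the least element $pM_1+M_2$. So the sum of $\mob(M,M')$ over all $M\subseteq M'$ in $\mathcal Q$ is $1$. An integral lattice which contains a vertex lattice is a vertex lattice, so the pairs in the statement are the pairs in $\mathcal Q$ for which $M$ is a vertex lattice. It remains to show that every other $M\in\mathcal Q$ contributes $0$.

Put $D=M^\sharp/M$. Then $pD\ne0$, so $pD$ contains a simple submodule $J_0$. With respect to the discriminant form, $pD$ is orthogonal to every element killed by $p$. In particular $J_0$ is orthogonal to the socle of $D$ and to the image of $M_1$. Hence the set of semisimple modules $J=M'/M$ with $M'\in\mathcal Q$ is closed under $J\mapsto J+J_0$. It is also closed under passing to submodules. By Weisner's theorem, the terms with a given value of $J+J_0$ add up to $0$.
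\end{proof}

Let $D_\lambda$ be the Hermitian module of type $\lambda$ from Lemma \ref{classical}(b). For a partition $\alpha$ put
$$t_\alpha(\lambda)=\sum_J\mob(0,J)\,z^{\langle\mathrm{type}(J^\perp/J),\,\alpha\rangle},\qquad T_\alpha=\sum_\lambda(-1)^{|\lambda|}t_\alpha(\lambda)u_\lambda,$$
where $J$ runs through the totally isotropic submodules of $D_\lambda$. Note that $T_\alpha$ does not depend on $P$. We regard $\rho_P$ as the linear form on the completion of $\cH\otimes\cH$ which takes $u_\lambda\otimes u_\mu$ to $\rho_P(\lambda,\mu)$. It vanishes outside total degree $n$.

\begin{prop}\label{relation}
If $|\alpha|+|\beta|<n$, then $\rho_P(T_\alpha\otimes B_\beta)=0$.
\end{prop}
\begin{proof}
Pad $\alpha$ and $\beta$ with zeros to even lengths $N_1$ and $N_2$ such that $N=N_1+N_2>n$. Let $\mathcal C\subseteq\bigoplus_i\Herm_N(E_i)$ be the compact open set of the Hermitian matrices
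$$H=\begin{pmatrix}\diag(\tau^{\alpha_a})+pA_1&A_2\\A_2^*&p^{-1}\diag(\tau^{\beta_b})+A_3\end{pmatrix},$$
where $A_1,A_2,A_3$ have entries in $R$. We claim that every $H=(H_i)\in\mathcal C$ has a component $H_i$ of rank greater than $N-m_i$. Multiply the last $N_2$ rows of $H$ by $p$ and lift the result to a matrix $\tilde H$ over $W[\tau]$. Then $\det\tilde H\equiv\tau^{|\alpha|+|\beta|}\bmod p$. If every $H_i$ had corank at least $m_i$, the monic polynomial $P$ would divide $\det\tilde H$. This is impossible, since $P\equiv\tau^n\bmod p$.

Let $\psi$ be a character of $W_0[1/p]$ of conductor $W_0$. For a $P$-space $V$ and $v\in V^N$, let $f(v)$ be the average over $H\in\mathcal C$ of $\psi(\sum_{a,b}h(H_{ab}v_b,v_a))$. This is a Schwartz function of the Gram matrices of the components of $v$ for the forms $h_i$, and its Fourier transform is supported on $\mathcal C$. Cut $\mathcal C$ into small boxes. By the claim, Lemma \ref{vanish} applies to one factor of each box. Since $N$ is even, we obtain
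\begin{equation}\label{zero}
\sum_V\epsilon(V)w(V)\int_{U\backslash V^N}f(v)\,dv=0 .
\end{equation}
We may take $dv$ to be self-dual for $h$, as this changes it by a factor independent of $V$.

Now write $v=(v',v'')\in V^{N_1}\times V^{N_2}$, and let $M_1$ and $M_2$ be the $R$-spans of $v'$ and $v''$. Averaging over $A_1,A_2,A_3$ shows that $f(v)=0$ unless (\ref{cond}) holds, in which case
$$f(v)=\prod_a\psi\big(h(\tau^{\alpha_a}v'_a,v'_a)\big)\prod_b\psi\big(p^{-1}h(\tau^{\beta_b}v''_b,v''_b)\big).$$
By Lemma \ref{watson}, the integral in (\ref{zero}) therefore equals
$$\sum_{[M]}\sum_{M'\supseteq M}\frac{\mob(M,M')}{\vol(\Aut M)}\prod_a\int_{M'^\sharp}\psi\big(h(\tau^{\alpha_a}y,y)\big)dy\ \prod_b\int_M\psi\big(p^{-1}h(\tau^{\beta_b}y,y)\big)dy,$$
where $M$ runs through the vertex lattices in $V$ modulo $U$, and $M'$ through the vertex lattices containing $M$.

Let $M$ have type $(\lambda,\mu)$ and let $M'^\sharp/M'$ have type $\kappa$. Then $M'^\sharp$ has volume $q^{|\kappa|}$ and $M$ has volume $q^{|\mu|-n}$. The mean of a nontrivial additive character over the values of a Hermitian form of rank $r$ over $\mathbb F_{q^2}$ is $z^{-r}$. The form $ph(\tau^j\cdot,\cdot)$ on $M'^\sharp/M'$ has rank $|\kappa|-\sum_i\min(\kappa_i,j)$, and similarly for $h(\tau^j\cdot,\cdot)$ on $M/pM^\sharp$. So the two kinds of integral are
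$$(-1)^{|\kappa|}z^{\sum_i\min(\kappa_i,\alpha_a)}\qquad\text{and}\qquad q^{-n}(-1)^{|\mu|}z^{\sum_i\min(\mu_i,\beta_b)}.$$
As $N_1$ and $N_2$ are even, the product of all of them is $q^{-nN_2}z^{\langle\kappa,\alpha\rangle+\langle\mu,\beta\rangle}$. The lattices $M'$ correspond to the totally isotropic submodules of $M^\sharp/M\cong D_\lambda$, and $\epsilon(V)=(-1)^{|\lambda|}$. Thus (\ref{zero}) says that $\sum\rho_P(\lambda,\mu)(-1)^{|\lambda|}t_\alpha(\lambda)z^{\langle\mu,\beta\rangle}=0$.
\end{proof}

There is no need to evaluate $t_\alpha$. What we require of it can be read off from the case of a single polynomial $\phi$.

\begin{lem}\label{Tspan}
The $T_\alpha$ with $|\alpha|\le d$ form a basis of $Z^{-1}\cH_{\le d}$.
\end{lem}
\begin{proof}
Let $|\lambda|>|\alpha|$. Choose $e\ge\lambda_1$ and $m\ge\ell(\lambda)$, and take $P=(\tau^e-p)^m$. By Lemma \ref{classical}(a) there is one class of vertex lattices for each $\kappa\subseteq(e^m)$. Its type is $(\kappa,\kappa^c)$, where $\kappa^c$ is the complement of $\kappa$ in the rectangle $(e^m)$, and
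$$\rho_P(\kappa,\kappa^c)=(-1)^{(m-1)|\kappa|}|G_m(\kappa;z)|=G_m(\kappa;z)=g^{(e^m)}_{\kappa\kappa^c}(z).$$
All other $g^{(e^m)}_{\kappa\mu}$ vanish. So $\rho_P(a\otimes b)$ is the coefficient of $u_{(e^m)}$ in $ab$. Since $|\alpha|+|\lambda^c|<em$, Proposition \ref{relation} and Lemma \ref{hallspan}(b) give $\rho_P(T_\alpha\otimes Zu_{\lambda^c})=0$. The left side is the nonzero number $G_m(\lambda;z)$ times the coefficient of $u_\lambda$ in $T_\alpha Z$. Hence $T_\alpha Z\in\cH_{\le|\alpha|}$.

Finally, $t_\alpha(\lambda)$ is $z^{\langle\lambda,\alpha\rangle}$ plus a combination, independent of $\alpha$, of the $z^{\langle\kappa,\alpha\rangle}$ with $|\kappa|<|\lambda|$. So the $T_\alpha$ are linearly independent by Lemma \ref{hallspan}(b), and the lemma follows by counting dimensions.
\end{proof}

\begin{thm}\label{coproduct}
For every $P$ and all partitions $\lambda,\mu$,
$$\rho_P(\lambda,\mu)=\sum_\nu g^\nu_{\lambda\mu}(-q)\,\rho_P(\emptyset,\nu).$$
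\end{thm}
\begin{proof}
We claim that $\rho_P(Z^{-1}a\otimes Zb)=\rho_P(a\otimes b)$ for all homogeneous $a,b\in\cH$. If $\deg a+\deg b\ge n$, this holds because $Z$ has constant term $1$ and $\rho_P$ is concentrated in degree $n$. If $\deg a+\deg b<n$, the right side is $0$, and so is the left side by Proposition \ref{relation} and Lemmas \ref{hallspan}(b) and \ref{Tspan}. The claim extends to the completion. Replacing $a$ by $Za$, we get $\rho_P(a\otimes Zb)=\rho_P(Za\otimes b)$. By comparing degrees, the same holds with any homogeneous component of $Z$ in place of $Z$. These components generate $\cH$, so $\rho_P(a\otimes b)=\rho_P(1\otimes ab)$.
\end{proof}

\section{Formulae for self-dual lattices}\label{selfdual}

\subsection{Isometries of $p$-power order}

Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and put $e_0=1$ and $e_j=(p-1)p^{j-1}$ for $j\ge1$. The ideal $(\Phi_{p^j}(x))$ of $W[[\tau]]$ is stable under the involution. By Weierstrass preparation it has a monic generator $\phi_j\in W_0[\tau]$ of degree $e_j$. We have $\phi_0=\tau$, and the other $\phi_j$ are Eisenstein. Thus Section \ref{vertex} applies to lattices with an isometry of $p$-power order. Put
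$$s(P)=\sum_\nu\rho_P(\emptyset,\nu)=\sum_{[M],\ M=M^\sharp}\frac{w(M)}{\vol(\Aut M)}.$$
The sign $w$ is the Kottwitz sign of $U$, so $s(P)$ is the stable orbital integral of the unit of the spherical Hecke algebra.

\begin{defn}\label{sigma}
Let $\mathbf m=(m_0,\dots,m_k)$ be nonnegative integers. For $z<-1$ put
$$\sigma_p(z;\mathbf m)=\sum\ \prod_{j=1}^k(-1)^{|\lambda^j|}\,S_{m_j}(\lambda^j;z)\,g^{\nu^{j-1}}_{\lambda^j\mu^j}(z).$$
The sum is over all partitions $\lambda^j,\mu^j\subseteq\nu^{j-1}$ with $\ell(\lambda^j)\le m_j$, for $1\le j\le k$, where
$$\nu^0=(1^{m_0}),\qquad \nu^j=(\lambda^j_1+e_j,\dots,\lambda^j_{m_j}+e_j,\ \mu^j_1,\mu^j_2,\dots).$$
For $z>1$ put $\sigma_p(z;\mathbf m)=z^{\sum_{i<j}m_im_je_i}$.
\end{defn}

By induction $\nu^{j-1}_1\le p^{j-1}\le e_j$, so each $\nu^j$ is a partition.

\begin{thm}\label{local}
If $P=\prod_{j=0}^k\phi_j^{m_j}$, then $s(P)=\sigma_p(-q;\mathbf m)$.
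\end{thm}
\begin{proof}
Write $\rho_j$ for the function attached to $\prod_{i\le j}\phi_i^{m_i}$. Clearly $\rho_0(\emptyset,\nu)$ is $1$ for $\nu=(1^{m_0})$ and $0$ otherwise. Fix $j\ge1$, and put $m=m_j$, $e=e_j$ and $d=p^{j-1}$. In view of Theorem \ref{coproduct}, it suffices to prove that
\begin{equation}\label{step}
\rho_j(\emptyset,\nu)=\sum(-1)^{|\lambda|}S_m(\lambda;z)\,\rho_{j-1}(\lambda,\mu),
\end{equation}
where the sum is over the pairs with $\ell(\lambda)\le m$ and $\nu=(\lambda_1+e,\dots,\lambda_m+e,\mu_1,\dots)$. This is trivial if $m=0$, so let $m\ge1$.

Let $L$ be self-dual in $V=V'\perp V''$, where $V'=\ker(x^d-1)$ and $V''=\ker\Phi_{p^j}(x)$. Put $M'=L\cap V'$ and $M''=L\cap V''$. The projections of $L$ are $M'^\sharp$ and $M''^\sharp$, and $L/(M'\perp M'')$ is the graph of an anti-isometry $M'^\sharp/M'\to M''^\sharp/M''$ commuting with $\tau$. Conversely, every such anti-isometry defines a self-dual lattice. Both modules are killed by the ideal $(x^d-1,\Phi_{p^j}(x))=(\tau^d,p)$. Hence $M'$ is a vertex lattice, of some type $(\lambda,\mu)$ with $\ell(\lambda)\le m$.

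Now start with any vertex lattice $M'$ of such a type. We have $\lambda_1,\mu_1\le d\le e$. By Lemma \ref{classical}(a) there is exactly one class of integral $M''$ whose discriminant module has type $\lambda$ over the valuation ring $W[\tau]/(\phi_j)$. That module is killed by $p$, because $\lambda_1\le e$. We have $w(M'')/\vol(\Aut M'')=G_m(\lambda;z)$. By Lemma \ref{classical}(b) there are $(-1)^{|\lambda|}a(\lambda;z)$ anti-isometries. The classes of $L$ are the orbits of $\Aut M'\times\Aut M''$ on them, and $\Aut L$ is the stabilizer. So the lattices $L$ which arise from $M'$ contribute in total
$$(-1)^{|\lambda|}S_m(\lambda;z)\,\frac{w(M')}{\vol(\Aut M')}.$$

It remains to find the type of $\bar L=L/pL$. The operator $\Phi_{p^j}(x)$ is $p$ on $V'$ and $0$ on $V''$, so it maps $L$ onto $pM'^\sharp$. On $\bar L$ it is a unit times $\tau^e$. Hence
$$\tau^e\bar L\cong pM'^\sharp/pM',$$
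which has type $\lambda$. There is also an exact sequence
$$0\to M'/pM'^\sharp\to\bar L/\tau^e\bar L\to M''^\sharp/pM''^\sharp\to0$$
of modules over $\mathbb F_{q^2}[\tau]/(\tau^e)$. Its last term is free of rank $m$, so it splits, and $\bar L/\tau^e\bar L$ has type $(e^m,\mu_1,\mu_2,\dots)$. These two types give the first $e$ columns and the remaining columns of the type of $\bar L$. That type is therefore $(\lambda_1+e,\dots,\lambda_m+e,\mu_1,\dots)$, which proves (\ref{step}).
\end{proof}

\begin{exam}\label{values}
For $z<-1$ we have $\sigma_p(z;m,0,\dots,0,1)=2-z^m$. Also $\sigma_2(-2;2,2)=22$ and $\sigma_2(-2;1,1,1)=28$.
\end{exam}

\subsection{Twisted sums}

Let $P=P_1P_2$ with $P_1$ and $P_2$ coprime, and write $V^{(2)}=\ker P_2(\tau)$. We need the identity
\begin{equation}\label{FL}
\sum_{[M],\ M=M^\sharp}\frac{w(M)\,\epsilon(V^{(2)})}{\vol(\Aut M)}=(-q)^{\ord\Res(P_1,P_2)}\,s(P_1)\,s(P_2).
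\end{equation}
Both sides also make sense for any separable monic $P\in W_0[\tau]$, congruent to a power of $\tau$ modulo $p$, whose irreducible factors stay irreducible over $W[1/p]$. In that case $w=1$ and $U$ is a compact torus of volume $1$. For such $P$, (\ref{FL}) is the {\em fundamental lemma for unitary groups}, applied to the isometry $x$. It is due to Laumon and Ng\^o \cite[Th\'eor\`eme 1.5.1]{LN}. It was carried over to characteristic $0$ by Waldspurger \cite{Wa2} and to all residue characteristics by Hales \cite{Ha}; see \cite{Wa3} for the transfer factor. We deduce the case of repeated factors by the limit argument of Kottwitz \cite[\S3]{Ko}.

\begin{prop}\label{twisted}
The identity \textup{(\ref{FL})} holds for every $P=\prod\phi_i^{m_i}$ as in Section \ref{vertex}.
\end{prop}
\begin{proof}
For each $i$ choose a totally ramified extension of degree $m_i$ of the fixed field of $E_i$, with prime element $y_i$. The two Hermitian lines over $E_i(y_i)$ have opposite signs $\epsilon$, so their traces are the two possible spaces $V_i$. In this way $y=(y_i)$ acts on every $P$-space $V$. For large $r$, the operator $\tau_r=\tau+p^{2r}y$ has a separable characteristic polynomial $P_{1,r}P_{2,r}$ to which the fundamental lemma applies. The pairs $(V,\tau_r)$ represent each space with this polynomial once, and $\ord\Res(P_{1,r},P_{2,r})=\ord\Res(P_1,P_2)$.

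Let $O(V,\tau)$ be the sum of $\vol(\Aut M)^{-1}$ over the classes of self-dual lattices in $(V,\tau)$. It is an orbital integral. By descent to the centralizer $U$ and the homogeneity of Shalika germs, $O(V,\tau_r)$ is a polynomial in $q^r$ for large $r$. Its constant term comes from the zero nilpotent orbit. By Rogawski \cite{Ro}, that term is
$$O(V,\tau)\prod_i\frac{(-1)^{\text{Witt index of }V_i}}{d_i},$$
where $d_i$ is the formal degree of the Steinberg representation of $U(V_i)$ and the Witt index is taken over $E_i$. By \cite[Theorem 1]{Ko}, $d_i$ is the same for the two spaces $V_i$. Their Witt indices agree if $m_i$ is odd and differ by $1$ if $m_i$ is even. So the constant term is $w(V)O(V,\tau)\prod C_i$, where $C_i\neq0$ depends only on $\phi_i$ and $m_i$. Take constant terms in (\ref{FL}) for $(P_{1,r},P_{2,r})$ and cancel $\prod C_i$.
\end{proof}

\subsection{Lattices without a form}

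When the involution interchanges two factors, the count is the familiar one for $GL_n$.

\begin{lem}\label{GL}
Let $\cO$ be the ring of integers of a $p$-adic field, with residue field of size $z$. Let $f_i\in\cO[x]$ be monic and pairwise coprime over the fraction field, and suppose that each $\cO[x]/(f_i)$ is a product of discrete valuation rings. Then the sum of $\vol(\Aut M)^{-1}$ over the classes of $\cO[x]$-lattices $M$ in $\bigoplus_i(\cO[1/p][x]/(f_i))^{m_i}$ is
$$\prod_{i<j}z^{m_im_j\ord\Res(f_i,f_j)}.$$
\end{lem}
\begin{proof}
Write the space as $V'\oplus V''$, where $V''$ belongs to the last polynomial $f_k$. The projection $M''$ of a lattice to $V''$ is free over $\cO[x]/(f_k)$, and $\vol(\Aut M'')=1$. The lattices with projection $M''$ which meet $V'$ in $M'$ correspond to the elements of $\Hom_{\cO[x]}(M'',V'/M')$. This group has order $[M':f_k(x)M']^{m_k}$. Now use induction on $k$.
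\end{proof}

\section{Class numbers}\label{class}

We return to the notation of the introduction. Let $\Phi$ denote a monic irreducible polynomial over $K$, of degree at most $n$, whose roots are roots of unity. Then $E_\Phi=K[x]/(\Phi)$ is a CM field. Let $F_\Phi$ be its maximal real subfield and $\eta_\Phi$ the quadratic character of $E_\Phi/F_\Phi$. For $P=\prod\Phi^{m_\Phi}$ put
$$\fm(P)=\prod_{\Phi\mid P}2^{-m_\Phi[F_\Phi:\Q]}\prod_{i=1}^{m_\Phi}\big|L(1-i,\eta_\Phi^{\,i})\big|,$$
where for even $i$ the $L$-function is the Dedekind zeta function of $F_\Phi$.

Let $P=P_1P_2$ have degree $n$, with $P_1$ and $P_2$ monic and coprime. Let $v$ be a finite place of $F$ with residue field of size $q$ and characteristic $p$, and let $\fp$ be a prime of $K$ above it. Put $z=q$ if $v$ splits in $K$ and $z=-q$ if $v$ is inert. Roots are taken in an algebraic closure of $K_\fp$. By an {\em orbit} we mean an orbit $o$ of the map $\xi\mapsto\xi^z$ on the roots of unity of order prime to $p$, and we put $z_o=z^{|o|}$. There are four cases for the factor $c_v=c_v(P_1,P_2)$.

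\medskip
\noindent{\bf(1)} {\em $v$ is small and split.} Put
$$c_v=\prod q^{m_\Phi m_{\Phi'}\ord_\fp\Res(\Phi,\Phi')},$$
the product being over the unordered pairs of distinct irreducible factors of $P$.

\medskip
\noindent{\bf(2)} {\em $v$ is small and inert.} If $\xi\in o$ and $\zeta$ has order $p^j$, the multiplicity of $\xi\zeta$ as a root of $P_i$ depends only on $o$ and $j$, by (B). Let $\mathbf m_i(o)$ be the sequence of these multiplicities for $j=0,1,\dots$. Put
$$c_v=z^{\ord_\fp\Res(P_1,P_2)}\prod_o\sigma_p(z_o;\mathbf m_1(o))\,\sigma_p(z_o;\mathbf m_2(o)).$$

\medskip
\noindent{\bf(3)} {\em $v$ is not small and is unramified in $K$.} The roots of $P$ fall into orbits $o$, with multiplicities $m_o$. Let $\alpha$ be the type of $(L^\sharp/L)_\fp$. Put
$$c_v=\sum_{(\alpha^o)}\ \prod_oG_{m_o}(\alpha^o;z_o)\prod_{o\text{ in }P_2}(\operatorname{sgn}z_o)^{|\alpha^o|}.$$
The sum is over the families of partitions with $\ell(\alpha^o)\le m_o$ such that the parts of all the $\alpha^o$, each repeated $|o|$ times, make up $\alpha$. If $L_v$ is unimodular, then $c_v=1$.

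\medskip
\noindent{\bf(4)} {\em $v$ is ramified in $K$.} By (B), $v$ is not small, and in particular $p$ is odd. Let $\chi$ be the quadratic character of the residue field. Let $r_v(P_1,P_2)$ be the product, over the factors $\Phi^m$ of $P$, of the entries of Table I. Put
$$c_v=\tfrac12\big(r_v(P_1,P_2)+\chi(\det L_v)\,r_v(P_2,P_1)\big).$$

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
 & $\Phi=x\pm1$, $m$ odd & $\Phi=x\pm1$, $m$ even & other $\Phi$\\
\hline\hline
$\Phi\mid P_1$ & $1$ & $\chi(-1)^{m/2}$ & $1$\\
\hline
$\Phi\mid P_2$ & $0$ & $q^{m/2}$ & $\chi(\Phi(1)\Phi(-1))^m$\\
\hline
\end{tabular}

\vskip 0.2cm
Table I
\end{table}

\begin{thm}\label{main}
Suppose that $K$ and $n$ satisfy \textup{(A)} and \textup{(B)}. Let $L$ be a totally positive definite integral Hermitian $\cO_K$-lattice of rank $n$ which is unimodular at the small places and at the places ramified in $K/F$. Then
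$$h(L)=\sum_{(P_1,P_2)}\fm(P_1P_2)\prod_vc_v(P_1,P_2).$$
Here $(P_1,P_2)$ runs through the ordered pairs of coprime monic polynomials over $K$, of total degree $n$, all of whose roots are roots of unity. Either polynomial may be $1$.
\end{thm}
\begin{proof}
For $P$ of degree $n$ put
$$h_P=\sum_{[L']\in\gen(L)}\frac{|\{\gamma\in\Aut L':\det(x-\gamma)=P\}|}{|\Aut L'|}.$$
Then $h(L)=\sum_Ph_P$, and $h_P$ is the sum of $|\Aut(L',\gamma)|^{-1}$ over the isomorphism classes of pairs $(L',\gamma)$. We show that $h_P$ is the sum of the terms with $P_1P_2=P$.

The space of such a pair is an orthogonal sum of spaces $V_\Phi$. The form on $V_\Phi$ is the trace of a totally positive definite Hermitian form $h_\Phi$ of dimension $m_\Phi$ over $E_\Phi$. Let $\epsilon_v(V_\Phi)$ be the norm residue symbol for $K/F$ at $v$ of the determinant of $V_\Phi$ over $K$. This determinant is $N_{F_\Phi/F}(\det h_\Phi)$ times a fixed totally positive element of $F$. So by Landherr's theorem, a family of local spaces, almost all of which contain a self-dual lattice, comes from a global space if and only if
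\begin{equation}\label{product}
\prod_v\epsilon_v(V_\Phi)=1\quad\text{for every }\Phi\mid P,
\end{equation}
and the global space is then unique.

We use the mass formula in the form given in \cite{GHY}. Let $r$ be the number of distinct factors $\Phi$ of $P$. The pairs $(L',\gamma)$ with prescribed localizations satisfying (\ref{product}) have mass
$$2^r\,\fm(P)\prod_v\vol(\Aut(L'_v,\gamma))^{-1}.$$
Where $E_\Phi/F_\Phi$ is unramified, the local measures are those of Section \ref{hall}. At an odd ramified place, the inverse volume for a unimodular lattice of rank $m$ and determinant $\delta$ is
\begin{equation}\label{ram}
\tfrac12\quad(m\text{ odd}),\qquad\tfrac12\big(q^{m/2}+\chi((-1)^{m/2}\delta)\big)\quad(m\text{ even}).
\end{equation}

The indicator function of (\ref{product}) is
$$2^{-r}\prod_\Phi\Big(\prod_v\epsilon_v(V_\Phi)^{m_\Phi-1}+\prod_v\epsilon_v(V_\Phi)^{m_\Phi}\Big).$$
Expand this, putting $\Phi^{m_\Phi}$ into $P_1$ or $P_2$ according as the first or the second term is chosen. We obtain $h_P=\fm(P)\sum_{P_1P_2=P}\prod_v\tilde c_v$, where
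$$\tilde c_v=\sum_{[L'_v,\gamma]}\frac{\prod_{\Phi\mid P}\epsilon_v(V_\Phi)^{m_\Phi-1}\prod_{\Phi\mid P_2}\epsilon_v(V_\Phi)}{\vol(\Aut(L'_v,\gamma))}.$$
The sum is over the classes of pairs in which $L'_v\cong L_v$ and $\gamma$ is a semisimple isometry with characteristic polynomial $P$. It remains to show that $\tilde c_v=c_v$ in each case.

\medskip
\noindent Case {\bf(1)}\quad All signs are $1$, and a self-dual lattice is determined by its component at $\fp$, which is arbitrary. By (A), Lemma \ref{GL} applies.

\medskip
\noindent Case {\bf(2)}\quad Write $\gamma=\gamma_0x$, where $\gamma_0$ and $x$ are powers of $\gamma$, the order of $\gamma_0$ is prime to $p$, and that of $x$ is a power of $p$. The lattice is an orthogonal sum of pieces indexed by the orbits $o$ of the eigenvalues of $\gamma_0$, and $\tilde c_v$ is a product over $o$. Let $\xi\in o$, and put $W=\cO_{K_\fp}[\xi]$. This ring is unramified over $\Z_p$ by (B). Let $P_{i,o}$ be the product of the $\Phi_{p^j}$ with exponents $\mathbf m_i(o)$, and put $R_o=\ord_p\Res(P_{1,o},P_{2,o})$. We claim that the factor belonging to $o$ is
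$$z_o^{R_o}\,\sigma_p(z_o;\mathbf m_1(o))\,\sigma_p(z_o;\mathbf m_2(o)).$$

If $|o|$ is odd, then $o$ is a single Galois orbit over $K_\fp$. The involution extends to $W$ by $\bar\xi=\xi^{-1}$, and its fixed ring has residue field of size $q^{|o|}=-z_o$. The piece is a self-dual Hermitian $W$-lattice with the isometry $x$. As $W$ has odd degree over $\cO_{K_\fp}$, the signs $\epsilon_v$ agree with the signs $\epsilon$ of Section \ref{vertex}. The claim follows from Proposition \ref{twisted} and Theorem \ref{local}.

If $|o|$ is even, the piece is the sum of an arbitrary $W[x]$-lattice and its dual, and all signs are $1$. The residue field of $W$ has $q^{|o|}=z_o$ elements. The claim follows from Lemma \ref{GL}, because $\ord_p\Res(\Phi_{p^i},\Phi_{p^j})=e_i$ for $i<j$. Since $\sum_o|o|R_o=\ord_\fp\Res(P_1,P_2)$, we get $\tilde c_v=c_v$.

\medskip
\noindent Case {\bf(3)}\quad The order of $\gamma$ is prime to $p$, so the lattice again splits according to the orbits. If $z_o<0$, the piece is a Hermitian lattice of rank $m_o$ over an unramified extension. If $z_o>0$, it is a pair of lattices of rank $m_o$ in dual spaces. Either way it is classified by its elementary divisors $\alpha^o$, which occur $|o|$ times in $\alpha$. Its sign is $(\operatorname{sgn}z_o)^{|\alpha^o|}$, and its inverse volume is $|G_{m_o}(\alpha^o;z_o)|$. The $(m_o-1)$-th power of the sign turns the latter into $G_{m_o}(\alpha^o;z_o)$.

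\medskip
\noindent Case {\bf(4)}\quad There are two unimodular lattices of rank $n$, distinguished by the sign $\prod_\Phi\epsilon_v(V_\Phi)$. Multiplying the summand of $\tilde c_v$ by this sign interchanges $P_1$ and $P_2$. So it suffices to show that the sum over both lattices is $r_v(P_1,P_2)$. The order of $\gamma$ is prime to $p$, so this sum is a product over $\Phi$. For $\Phi=x\pm1$ the entries of Table I follow from (\ref{ram}), by adding the two values of $\epsilon_v=\chi(\delta)$.

The roots of any other $\Phi$ are not congruent to $\pm1$. So $E_\Phi/F_\Phi$ is unramified above $v$, and there is one class, of volume $1$. Its reduction modulo $\fp$ is a quadratic space $(\bar V,b)$ on which $b((\gamma-\gamma^{-1})\cdot,\cdot)$ is nondegenerate and alternating, and $\det\gamma=1$. Hence $\det b$ and $\det(\gamma-\gamma^{-1})=(\Phi(1)\Phi(-1))^m$ lie in the same square class. Thus $\epsilon_v(V_\Phi)=\chi(\Phi(1)\Phi(-1))^m$, which gives the last column.
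\end{proof}

\begin{cor}
Let $K$ be imaginary quadratic, and suppose that $d_K$ has no prime factor at most $2n+1$. Then the class number of every genus of positive definite unimodular $\cO_K$-lattices of rank $n$ can be computed in time $\exp(O(\sqrt n))\,|d_K|^{O(1)}$.
\end{cor}
\begin{proof}
The polynomials $\Phi$ are the cyclotomic ones, and $O(y)$ of them have degree at most $y$. The usual estimate for partitions then shows that there are $\exp(O(\sqrt n))$ pairs $(P_1,P_2)$. Each $\fm(P)$ is an explicit product of generalized Bernoulli numbers of index at most $n$ and conductor $O(n^2|d_K|)$. Each $\sigma_p$ is computed one index $j$ at a time, by operations on vectors indexed by partitions of size at most $n$. The values of the Hall polynomials are found by linear algebra on such vectors, from the explicit rule for multiplying by $u_{(1^r)}$ \cite[II (4.6)]{Mac}. All integers involved have $n^{O(1)}\log|d_K|$ digits.
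\end{proof}

\begin{rmk}
The proof of Theorem \ref{main} determines each $h_P$ separately. These numbers are the characteristic masses of the genus, in the sense of \cite{Ch}. Weighting $h_P$ by the value of an irreducible character of $U(n)^{[F:\Q]}$ gives the dimension of the space of algebraic modular forms of that weight on $\gen(L)$.
\end{rmk}

\begin{exam}
Let $K=\Q(\sqrt{-l})$, where $l\equiv3\bmod4$ is a prime greater than $7$. The unimodular lattices of rank $n$ form one genus; call its class number $h_n$. Let $\chi=\left(\frac{\cdot}{l}\right)$, let $h(D)$ be the class number of the quadratic field of discriminant $D$, and put
$$h=h(-l),\qquad B=|L(-2,\chi)|,\qquad s=\chi(2),\qquad t=\chi(3).$$
All $c_v$ with $v\ne l$ are symmetric in $P_1$ and $P_2$, so $c_l$ may be replaced by $r_l(P_1,P_2)$. For the ranks treated in \cite{HK}, Theorem \ref{main} reads
$$h_2=\frac{h(l+9+4t)}{24}+\frac{h^2(3-s)}4,\qquad h_3=\frac{hB+h^2(4l+49+3s)}{48}.$$
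For $n=4$ we need the values in Example \ref{values}. Table II lists $\fm(P)$ and $C(P)=\sum_{P_1P_2=P}\prod_vc_v$. The number $h_4$ is the sum of the products $\fm(P)C(P)$, where a row marked with $*$ stands for both $P(x)$ and $P(-x)$ and is counted twice. For $l=11$, $19$ and $23$ the sum is $6$, $12$ and $126$ respectively.
\end{exam}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
$P$ & $\fm(P)$ & $C(P)$\\
\hline\hline
$(x-1)^4$ \ $*$ & $hB/23040$ & $l^2+1$\\
$(x-1)^3(x+1)$ \ $*$ & $h^2B/192$ & $9-s$\\
$(x^2-1)^2$ & $h^2/2304$ & $(19-3s)(l^2+1)-32l$\\
$(x-1)^2\Phi_4$ \ $*$ & $h^2/384$ & $(5+3s)(l-1)$\\
$(x^2-1)\Phi_4$ & $h^3/32$ & $30-14s$\\
$(x-1)^2\Phi_3$ \ $*$ & $h^2/576$ & $(17+t)(l-t)$\\
$(x+1)^2\Phi_3$ \ $*$ & $h^2/576$ & $(1+t)(l-1)$\\
$(x^2-1)\Phi_3$ \ $*$ & $h^3/48$ & $(3-s)(7-t)$\\
$\Phi_4^2$ & $h\,\zeta_{\Q(\sqrt l)}(-1)/32$ & $2$\\
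$\Phi_3^2$ \ $*$ & $h\,\zeta_{\Q(\sqrt{3l})}(-1)/48$ & $2$\\
$\Phi_3\Phi_6$ & $h^2/144$ & $20-12s+8t$\\
$\Phi_3\Phi_4$ \ $*$ & $h^2/96$ & $2+2t$\\
$\Phi_5$ \ $*$ & $h\,h(-5l)/40$ & $1+\chi(5)$\\
$\Phi_8$ & $h\,h(-8l)/32$ & $2$\\
$\Phi_{12}$ & $h\,h(-12l)/96$ & $2$\\
\hline
\end{tabular}

\vskip 0.2cm
Table II
\end{table}

\end{document}
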